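# ST as a product for self-referential truth, and the ordinal Γ₀

Claude

*Autonomous unpublished manuscript*

**Abstract.** Blomet and Égré proved that propositional ST is the relational product of K₃ and LP, and that TS is the relational sum of LP and K₃. We prove both identities for first-order arithmetic with a transparent, self-applicable truth predicate. We then show that the product identity has a sharp proof-theoretic threshold. It holds for the Kripke–Feferman theory without induction on truth and fails once that induction is added. As transfinite induction is added, it first holds again exactly at the Feferman–Schütte ordinal Γ₀.

## 1. Introduction

Fix a class of Strong Kleene models, with values $0,\frac12,1$. For finite sets of sentences $\Gamma,\Delta$, the inference $\Gamma\Rightarrow\Delta$ is valid in one of the following logics unless some model gives the indicated values.

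| Logic | Every premise | Every conclusion |
|---|---|---|
| K₃ | $=1$ | $\neq1$ |
| LP | $\neq0$ | $=0$ |
| ST | $=1$ | $=0$ |
| TS | $\neq0$ | $\neq1$ |

A sentence $C$ **connects** $\Gamma$ to $\Delta$ if $\Gamma\models_{K_3}C$ and $C\models_{LP}\Delta$. This means that $C$ has value 1 whenever all premises have value 1, and value 0 whenever all conclusions have value 0. We study two laws.

- **Product law.** $\Gamma\models_{ST}\Delta$ iff some sentence connects $\Gamma$ to $\Delta$.
- **Sum law.** $\Gamma\models_{TS}\Delta$ iff, for every sentence $C$, either $\Gamma\models_{LP}C$ or $C\models_{K_3}\Delta$.

The right-to-left half of the product law is immediate for every class of models.

### Previous results

Blomet and Égré [3] proved both laws for propositional logic with constants for the three values. Milne [13] had obtained the product decomposition as a refinement of classical interpolation, first for propositional and then for first-order logic. Přenosil [14] proved related results for super-Belnap logics. Blomet [2] has since classified such split interpolation across the monotone Boolean-normal three-valued schemes.

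These results concern pure logic. A principal reason for studying ST, however, is that it supports transparent truth in a self-referential language [5, 15]. Its rivals there are the K₃ and LP theories of truth, so this is where it matters whether ST is composed of the other two.

The proofs in [3] do not extend to this setting. One uses a normal form of the premises and the other a fresh variable, whereas a sentence containing a truth predicate can depend on every sentence of the language.

### New results

A **Kripke model** is a consistent Strong Kleene fixed point over the standard model of arithmetic [9].

**Theorem 1.** *The product law and the sum law hold for the class of all Kripke models. Moreover, there are a single formula $I(x)$ and a primitive recursive function $r$ such that $I(r(\Gamma,\Delta))$ connects $\Gamma$ to $\Delta$ whenever $\Gamma\models_{ST}\Delta$.*

Let $\mathrm{KF}^-$ be the Kripke–Feferman theory of a consistent fixed point, with induction only for arithmetical formulas. For an ε-number $\alpha\le\Gamma_0$, let $\mathrm{KF}_\alpha$ add ordinary induction, and transfinite induction along each $\beta<\alpha$, for all formulas. By Gentzen's theorem, $\mathrm{KF}_{\varepsilon_0}$ is the usual theory KF with the consistency axiom.

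**Theorem 2.**

(a) *The product law holds for the class of models of $\mathrm{KF}^-$.*

(b) *Let $\alpha\le\Gamma_0$ be an ε-number. The product law holds for the class of models of $\mathrm{KF}_\alpha$ if and only if $\alpha=\Gamma_0$. In particular, it fails for KF with consistency.*

The last theorem shows that the normal-form method of [3] cannot be repaired to give Theorem 1.

**Theorem 3.** *For the class of Kripke models:*

(a) *There is a sentence $A$ such that no single sentence connects $A$ to all its ST-consequences.*

(b) *For every recursive ordinal $\beta$, some ST-valid inference cannot be connected within $\beta$ stages of Kripke's construction, in the sense of §5.*

To my knowledge these theorems are new. I have had to recall the literature from memory.

Several techniques are borrowed. Section 3 adapts tableau interpolation in its infinitary form (compare Lopez-Escobar [10] and the separation theorems of Lusin and Dyck). Section 4 combines rank comparison with Rosser's trick. Section 6 uses Feferman's interpretation of analysis by total predicates [7], Cantini's asymmetric interpretation [4], and three published facts stated in §6.2.

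## 2. Fixed points

The language has $0,S,+,\times,=$, a binary function symbol $d$, and a unary predicate $T$. The primitive logical symbols are $\neg,\wedge,\forall$. We identify sentences with their codes and write $\neg\Delta=\{\neg D:D\in\Delta\}$.

The number $d(m,n)$ codes the result of substituting the numerals of $m,n$ for the variables $v_0,v_1$ in the formula with code $m$. We include its defining axiom in PA. If $F(v_0,v_1)$ has code $m$ and $G(x)$ is $F(\bar m,x)$, then $d(\bar m,y)$ names the $y$-th instance of $G$. So a formula $G(x)$ may contain a term $\ulcorner G(\dot y)\urcorner$ naming its own instances. We call this *definition by self-reference*. Several arguments are handled by pairing.

Each sentence is assigned a type and a set of **components**. For sentences not beginning with $\neg$, these are as follows.

| Sentence | Type | Components |
|---|---|---|
| true equation | conjunctive | none |
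| false equation | disjunctive | none |
| $Tt$, where $t$ denotes a sentence $A$ | conjunctive | $A$ |
| $Tt$, where $t$ denotes a non-sentence | disjunctive | none |
| $A\wedge B$ | conjunctive | $A,B$ |
| $\forall xA(x)$ | conjunctive | all $A(\bar n)$ |

For $D$ in this table, $\neg D$ has the other type, and its components are the negations of those of $D$. Finally, $\neg\neg A$ always has the same type and components as $A$.

For a set $X$ of sentences, let $J(X)$ consist of the conjunctive sentences with all components in $X$ and the disjunctive sentences with some component in $X$. The relation $x\in J(X)$ is defined by an arithmetical formula $\mathcal J(x,X)$ in which $X$ occurs only positively.

Two sentences are **opposite** if one is the negation of the other. Two sets are **compatible** if no member of one is opposite to a member of the other. A set is **consistent** if it is compatible with itself. A set $X$ is **sound** if $X\subseteq J(X)$.

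The classical theory $\mathrm{KF}^-$ consists of PA, the axiom $\forall x(Tx\leftrightarrow\mathcal J(x,T))$, and the axiom that $T$ is consistent. Its models are the pairs $(M,X)$ in which $M\models\mathrm{PA}$ and $X$ is a consistent fixed point of $J$ as interpreted in $M$.

Such a pair determines a Strong Kleene valuation $|\cdot|$. Arithmetic is interpreted classically. The predicate $T$ is true of the members of $X$, and false of the non-sentences and of those $D$ with $\neg D\in X$. The equation $X=J(X)$ lists the Strong Kleene clauses, so induction on a standard formula $F$ gives, for parameters $m$ from $M$,

$$
|F(m)|=1\iff \ulcorner F(\dot m)\urcorner\in X,\qquad
|F(m)|=0\iff \ulcorner\neg F(\dot m)\urcorner\in X. \tag{1}
$$

In particular, $T\ulcorner F(\dot m)\urcorner$ and $F(m)$ have the same value. The Kripke models are exactly the models of $\mathrm{KF}^-$ with $M=\mathbb N$.

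For sound $H$, define the stages

$$H^\xi=H\cup\bigcup_{\eta<\xi}J(H^\eta).$$

They are sound and increasing, and $H^{\xi+1}=J(H^\xi)$. They stabilize at $H^\infty$, the least set that contains $H$ and is closed under $J$. This set is a fixed point.

**Lemma 1.** *The following hold over any model of PA.*

(a) *If $X,Y$ are compatible, so are $J(X),J(Y)$.*

(b) *If $H,K$ are sound and compatible, then $H^\infty,K^\infty$ are compatible. In particular, every consistent sound set extends to a consistent fixed point.*

*Proof.* Of two opposite sentences, one is conjunctive and the other disjunctive. Each component of the disjunctive one is opposite to a component of the conjunctive one. So an opposite pair between $J(X)$ and $J(Y)$ yields one between $X$ and $Y$. This proves (a), and (b) follows by induction on stages. ∎

The two sets in this lemma need not be individually consistent. This will matter in §5.

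## 3. The product law for Kripke models

We describe a search for a counterexample to an inference, keeping the contributions of premises and conclusions separate.

Fix a primitive recursive sequence of triples $(i_n,D_n,E_n)$, where $i_n\in\{\text{left},\text{right}\}$ and $D_n,E_n$ are sentences. Choose it so that, provably in PA, every triple occurs infinitely often.

A **node** is a triple $s=(n,a,b)$, where $a$ and $b$ are finite sets of sentences, called its left and right sides. The node is **terminal** if $a\cup b$ is inconsistent. Terminal nodes have no children.

Any other node is a *left node* or a *right node* according to $i_n$, and the corresponding side $c$ is *active*. Its children have counter $n+1$ and the same inactive side. Their other side is given as follows.

1. If $D_n\in c$ is disjunctive, there is one child with side $c\cup\{E\}$ for each component $E$ of $D_n$.
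2. If $D_n\in c$ is conjunctive and $E_n$ is one of its components, there is one child, with side $c\cup\{E_n\}$.
3. Otherwise there is one child, with side $c$.

Put $r(\Gamma,\Delta)=(0,\Gamma,\neg\Delta)$.

**Lemma 2.** *If there is an infinite path from $r(\Gamma,\Delta)$, then $\Gamma\cup\neg\Delta$ is contained in a consistent sound set. This is provable in $\mathrm{ACA}_0$.*

*Proof.* Let $H$ be the union of all sides along the path. The sides increase and no node on the path is terminal, so $H$ is consistent. Every triple recurs. Hence each disjunctive member of $H$ acquires a component by clause 1, and each conjunctive member acquires all its components by clause 2. The argument uses only arithmetical comprehension and induction. ∎

Give each terminal node a label $\ell(s)$. If $a$ is inconsistent, the label is $0=1$. If $a$ is consistent and $b$ is not, it is $0=0$. Otherwise it is the least member of $a$ that has an opposite in $b$.

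All these notions are primitive recursive. By self-reference, let $I(s)$ be the formula

$$
\begin{aligned}
&\big[\mathrm{Terminal}(s)\wedge\exists y\,(y=\ell(s)\wedge Ty)\big]\\
\vee\ &\big[\mathrm{Left}(s)\wedge\exists t\,(\mathrm{Child}(s,t)\wedge T\ulcorner I(\dot t)\urcorner)\big]\\
\vee\ &\big[\mathrm{Right}(s)\wedge\forall t\,(\neg\mathrm{Child}(s,t)\vee T\ulcorner I(\dot t)\urcorner)\big].
\end{aligned}
$$

The arithmetical conditions are two-valued. So, in every model of $\mathrm{KF}^-$, (1) gives

$$
|I(s)|=
\begin{cases}
|T\ell(s)|&\text{if $s$ is terminal},\\
\max\{|I(t)|:t\text{ a child of }s\}&\text{if $s$ is a left node},\\
\min\{|I(t)|:t\text{ a child of }s\}&\text{if $s$ is a right node},
\end{cases} \tag{2}
$$

where $\max\emptyset=0$ and $\min\emptyset=1$.

Call $s=(n,a,b)$ **good** in $(M,X)$ if

$$a\subseteq X\implies|I(s)|=1,\qquad\text{and}\qquad b\subseteq X\implies|I(s)|=0.$$

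Otherwise call it bad.

**Lemma 3.** *In every model of $\mathrm{KF}^-$, every bad node has a bad child.*

*Proof.* First let $s$ be terminal. If a side is inconsistent, it is not contained in $X$, and the label satisfies the remaining requirement. Otherwise $\ell(s)\in a$ and some opposite of $\ell(s)$ lies in $b$. Then $a\subseteq X$ gives $\ell(s)\in X$. Also $b\subseteq X$ gives $\neg\ell(s)\in X$, since $D\in X$ iff $\neg\neg D\in X$. So terminal nodes are good.

Now let $s$ be a left node whose children are all good. Suppose $a\subseteq X$. Since $X$ is sound, some child has its left side contained in $X$. For that child $t$ we have $|I(t)|=1$, so $|I(s)|=1$ by (2). Suppose instead that $b\subseteq X$. Every child $t$ has right side $b$, so $|I(t)|=0$, and hence $|I(s)|=0$. Thus $s$ is good. Right nodes are symmetric. ∎

**Proof of the product law in Theorem 1.** Suppose $\Gamma\models_{ST}\Delta$, and let $r=r(\Gamma,\Delta)$. By Lemmas 2 and 1(b), an infinite path from $r$ would give a Kripke model containing $\Gamma\cup\neg\Delta$. That would be an ST-counterexample, so there is no such path.

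By Lemma 3, $r$ is therefore good in every Kripke model. This says exactly that $I(r)$ connects $\Gamma$ to $\Delta$. ∎

## 4. The sum law for Kripke models

Let $\mu=\emptyset^\infty$ be the least fixed point. The next lemma replaces the fresh variable of the propositional proof.

**Lemma 4.** *No consistent $\Sigma^1_1$ set of sentences contains $\mu$.*

*Proof.* Suppose $E$ is such a set. By Kleene's normal form theorem, there are uniformly primitive recursive nonempty trees $U_D$ such that $U_D$ has an infinite branch iff $D\in E$. Call a tree node *live* if it lies on an infinite branch, and *dead* otherwise.

As in §3, self-reference gives a formula $F(D,s,t)$ such that, for $s\in U_D$ and $t\in U_{\neg D}$,

$$|F(D,s,t)|=\min_{s'}\max_{t'}|F(D,s',t')|.$$

Here $s'$ and $t'$ range over the children of $s$ and $t$ in their respective trees. Evaluate in $\mu$. Induction on the rank of a dead node proves three facts.

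1. If $s$ or $t$ is dead, the value is 0 or 1.
2. If $s$ is dead and $t$ is live, the value is 1. For each $s'$, choose a live $t'$.
3. If $s$ is live and $t$ is dead, the value is 0. Choose a live $s'$ and note that every $t'$ is dead.

By self-reference, let $C$ be the sentence $F(\ulcorner C\urcorner,\text{root},\text{root})$. Since $E$ is consistent, at least one of the two roots is dead. So $|C|$ is 0 or 1.

If $|C|=1$, then $C\in\mu\subseteq E$ and $\neg C\notin E$, so fact 3 gives $|C|=0$. If $|C|=0$, then $\neg C\in E$ and $C\notin E$, so fact 2 gives $|C|=1$. Both cases are contradictory. ∎

**Proof of the sum law in Theorem 1.** Suppose $\Gamma\models_{TS}\Delta$. Some member of $\neg\Gamma\cup\Delta$ lies in $\mu$, and hence in every fixed point. If it belongs to $\neg\Gamma$, then $\Gamma\models_{LP}C$ for every $C$. If it belongs to $\Delta$, then $C\models_{K_3}\Delta$ for every $C$.

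Conversely, suppose $\Gamma\not\models_{TS}\Delta$. The class $\mathcal C$ of consistent fixed points disjoint from $\neg\Gamma\cup\Delta$ is nonempty and arithmetical. Its union is $\Sigma^1_1$ and contains $\mu$, so it is inconsistent by Lemma 4.

Choose $X,Y\in\mathcal C$ and a sentence $C$ with $\neg C\in X$ and $C\in Y$. Then $X$ refutes $\Gamma\models_{LP}C$, and $Y$ refutes $C\models_{K_3}\Delta$. ∎

## 5. Inferences that are hard to connect

By self-reference, let $\tau(x)$ be $T\ulcorner\tau(\dot x)\urcorner$, and write $\tau_k=\tau(\bar k)$. These sentences are truth-tellers. Each of $\tau_k$ and $\neg\tau_k$ is its own only component, so every set of such sentences is sound.

Let $P(x),Q(x),R(x)$ be $\tau(3x),\tau(3x+1),\tau(3x+2)$. For $V\subseteq\mathbb N$, put

$$P[V]=\{\tau_{3k}:k\in V\}\cup\{\neg\tau_{3k}:k\notin V\},$$

and define $Q[V]$ and $R[V]$ likewise. Let

$$Z_n=P[\{n\}]\cup Q[\mathbb N]\cup Q[\emptyset].$$

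This set is sound but inconsistent: it declares every $Q$-truth-teller both true and false. For every $V$,

$$P[\{n\}]\cup Q[V]\subseteq Z_n,\qquad P[\{n\}]\cup R[V]\text{ is compatible with }Z_n. \tag{3}$$

Write $\mathrm{Tot}(P)$ for $\forall x(P(x)\vee\neg P(x))$. Given an arithmetical formula $\theta(x,V)$ with a set variable $V$, define the sentence

$$\langle\theta\rangle_Q:=\mathrm{Tot}(P)\wedge\mathrm{Tot}(Q)\wedge\exists x\,\big(\forall y(P(y)\leftrightarrow y=x)\wedge\theta(x,Q)\big).$$

Define $\langle\theta\rangle_R$ in the same way, with $R$ in place of $Q$.

In a model $(M,X)$, call $V\subseteq M$ **determinate** if some formula with parameters has value 1 on $V$ and value 0 off $V$. Strong Kleene evaluation is classical on two-valued inputs. Hence any set arithmetically definable from determinate sets is determinate.

**Lemma 5.** *The following hold, and also hold with $R$ in place of $Q$.*

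(a) *If $\theta(n,V)$ is true in $\mathbb N$, then $\langle\theta\rangle_Q\in(P[\{n\}]\cup Q[V])^\omega$.*

(b) *If $\langle\theta\rangle_Q$ has value 1 in $(M,X)$, then $P$ and $Q$ define determinate sets $\{n\}$ and $V$, and $\theta(n,V)$ holds in $M$.*

*Proof.* For (a), let $H=P[\{n\}]\cup Q[V]$. Consider a formula built from equations, $P$ and $Q$, and read it classically with $P=\{n\}$ and $Q=V$. By induction on the formula, there is a finite $k$ such that $H^k$ contains all its true closed instances and the negations of all its false ones. Apply this to $\langle\theta\rangle_Q$.

For (b), the first two conjuncts make $P$ and $Q$ two-valued. The third is then evaluated classically. ∎

**Proof of Theorem 3(a).** Choose an arithmetical $\theta$ such that $E=\{n:\exists V\,\theta(n,V)\}$ is not $\Pi^1_1$. Let $A=\langle\theta\rangle_Q$. By Lemma 5(b), $A\models_{ST}\neg\tau_{3n}$ for every $n\notin E$. Suppose one sentence $C$ connects $A$ to each of these conclusions.

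If $n\in E$, take a witness $V$. The Kripke model $(P[\{n\}]\cup Q[V])^\infty$ contains $A$, and hence $C$. By (3), $C\in Z_n^\infty$.

If $n\notin E$, the Kripke model $P[\{n\}]^\infty$ gives $\neg\tau_{3n}$ value 0, and hence contains $\neg C$. By (3) and Lemma 1(b), $C\notin Z_n^\infty$.

Thus $n\in E$ iff every $J$-closed superset of $Z_n$ contains $C$. This is a $\Pi^1_1$ definition of $E$, a contradiction. ∎

Say that $C$ **connects $A$ to $\neg B$ within $\beta$ stages** if, for every consistent sound $H\subseteq\mathbb N$,

$$A\in H\implies C\in H^\beta,\qquad B\in H\implies\neg C\in H^\beta.$$

With $\infty$ in place of $\beta$, this is ordinary connection over Kripke models.

Let $\prec$ be a recursive well-ordering whose type $\alpha$ is an ε-number. Write $V_\xi=\{k:\langle\xi,k\rangle\in V\}$, with indices ranging over the field of $\prec$. Let $\mathrm{Hier}(x,V)$ be the arithmetical formula

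$$\forall\xi\ \Big(V_\xi=Z_x\cup\bigcup_{\eta\prec\xi}J(V_\eta)\Big).$$

Define

$$
A_\alpha=\big\langle\mathrm{Hier}(x,V)\wedge\neg\exists\xi\,(x\in V_\xi)\big\rangle_Q,\qquad
B_\alpha=\big\langle\mathrm{Hier}(x,V)\wedge\exists\xi\,(x\in V_\xi)\big\rangle_R.
$$

These sentences record the same transfinite computation in two different families of truth-tellers, and they assert opposite outcomes.

**Proposition 6.**

(a) *Suppose that, in a model of $\mathrm{KF}^-$, every nonempty determinate subset of the field of $\prec$ has a minimal element. Then $A_\alpha$ and $B_\alpha$ do not both have value 1.*

(b) *No sentence connects $A_\alpha$ to $\neg B_\alpha$ within $\beta$ stages for any $\beta<\alpha$.*

*Proof.* (a) Suppose both have value 1. Lemma 5(b) gives a single $n$ and determinate sets $V,W$ with $\mathrm{Hier}(n,V)$ and $\mathrm{Hier}(n,W)$. Some $W_\xi$ contains $n$, while no $V_\xi$ does. So the determinate set $\{\xi:V_\xi\ne W_\xi\}$ is nonempty. At a minimal element, the recursion equation gives $V_\xi=W_\xi$, a contradiction.

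(b) Suppose $C$ is such a sentence, and let $n$ be its code. Let $V$ code the sequence $(Z_n^\xi)_{\xi<\alpha}$. Then $\mathrm{Hier}(n,V)$ holds, and the union of the $V_\xi$ is $Z_n^\alpha$. Note that $\omega+\beta<\alpha$.

*Case 1: $C\notin Z_n^\alpha$.* Put $H=P[\{n\}]\cup Q[V]$. By Lemma 5(a), the consistent sound set $H^\omega$ contains $A_\alpha$. Hence $C\in H^{\omega+\beta}$. By (3), this set is contained in $Z_n^\alpha$, a contradiction.

*Case 2: $C\in Z_n^\alpha$.* Put $H=P[\{n\}]\cup R[V]$. Now $H^\omega$ contains $B_\alpha$, so $\neg C\in H^{\omega+\beta}$. But $H^\infty$ and $Z_n^\infty$ are compatible, by (3) and Lemma 1(b). This is again a contradiction. ∎

**Proof of Theorem 3(b).** Take a recursive ε-number $\alpha>\beta$. Every Kripke model satisfies the hypothesis of Proposition 6(a), so $A_\alpha\models_{ST}\neg B_\alpha$. Now apply Proposition 6(b). ∎

## 6. Axiomatic truth: proof of Theorem 2

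### 6.1 Without induction on truth

Suppose $\Gamma\models_{ST}\Delta$ over the models of $\mathrm{KF}^-$. Take unary predicates $X,Y,Z$, and consider two classical theories:

- $\Phi$ consists of $\mathrm{KF}^-$ for $X$, together with $\Gamma\subseteq X$ and $X\subseteq Z$.
- $\Psi$ consists of $\mathrm{KF}^-$ for $Y$, together with $\neg\Delta\subseteq Y$ and "every member of $Z$ is a sentence whose negation is not in $Y$".

In a model of both, $X\cup Y$ would be sound and consistent. For consistency, recall that $D\in Y$ iff $\neg\neg D\in Y$. Lemma 1(b) would then extend $X\cup Y$ to an ST-counterexample. So $\Phi\cup\Psi$ has no model.

Lyndon's theorem [11] says that a valid first-order implication has an interpolant in which each relation symbol other than equality occurs with a given polarity only if it does so on both sides. The predicate $Z$ occurs only positively in $\Phi$. By compactness and Lyndon's theorem, there is a sentence $C(Z)$ of arithmetic with $Z$, positive in $Z$, such that $\Phi\vdash C(Z)$ and $\Psi\vdash\neg C(Z)$.

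Let $(M,X)\models\mathrm{KF}^-$, and let $X'$ be the set of sentences whose negations are not in $X$. Induction on positive formulas shows that

- $|C(T)|=1$ iff $C(X)$ holds classically;
- $|C(T)|\ne0$ iff $C(X')$ holds classically.

If $\Gamma\subseteq X$, then $\Phi$ holds with $Z=X$, so $|C(T)|=1$. If $\neg\Delta\subseteq X$, then $\Psi$ holds with $Y=X$ and $Z=X'$, so $|C(T)|=0$. Thus $C(T)$ connects $\Gamma$ to $\Delta$, which proves Theorem 2(a). ∎

### 6.2 Three facts from proof theory

We use the standard Veblen notations below $\Gamma_0$, the least ordinal $\alpha$ with $\varphi_\alpha(0)=\alpha$. The sentence $\mathrm{WO}(\beta)$ says that every nonempty set of notations below $\beta$ has a least element.

*Recursion along $\beta$* is the following scheme. For each arithmetical $\theta$, with number and set parameters, there is a set $V$ such that

$$V_\xi=\{k:\theta(k,\xi,V_{\prec\xi})\}\quad\text{for all }\xi\prec\beta,$$

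where $V_{\prec\xi}=\{\langle\eta,j\rangle\in V:\eta\prec\xi\}$.

**(F1)** (Feferman [6], Schütte [16]; see also [12].) Let $\alpha\le\Gamma_0$ be an ε-number. Then $\mathrm{ACA}_0$, with $\mathrm{WO}(\beta)$ and recursion along $\beta$ for every $\beta<\alpha$, proves $\mathrm{WO}(\gamma)$ for every $\gamma<\varphi_\alpha(0)$. In particular, it proves $\mathrm{WO}(\alpha)$ if $\alpha<\Gamma_0$.

**(F2)** (Avigad [1].) $\mathrm{ATR}_0$ proves that every positive arithmetical operator, with set parameters, has a fixed point.

**(F3)** (The ordinal analysis of $\mathrm{ATR}_0$; [8] with [6, 16].) The theories $\mathrm{ATR}_0$ and $\mathrm{ACA}_0+\{\mathrm{WO}(\beta):\beta<\Gamma_0\}$ prove the same $\Pi^1_1$ sentences.

### 6.3 Failure below Γ₀

Fix an ε-number $\alpha<\Gamma_0$, and form $A_\alpha,B_\alpha$ using the standard notations below $\alpha$.

**Lemma 7.** *In every model of $\mathrm{KF}_\alpha$, the determinate sets satisfy $\mathrm{WO}(\alpha)$.*

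*Proof.* The determinate sets are closed under arithmetical comprehension. By (1), they are classically definable in $(M,X)$. So they satisfy $\mathrm{ACA}_0$ and $\mathrm{WO}(\beta)$ for each $\beta<\alpha$. By (F1), it remains to verify recursion along each such $\beta$.

Given $\theta$, replace its set parameters by two-valued formulas defining them. By self-reference, let $G(\xi,k)$ be

$$\theta\Big(k,\ \xi,\ \{\langle\eta,j\rangle:\eta\prec\xi\wedge T\ulcorner G(\dot\eta,\dot j)\urcorner\}\Big).$$

Number parameters are carried as further arguments of $G$.

Suppose $G(\eta,\cdot)$ is two-valued for all $\eta\prec\xi$. Then the formula inside the braces is two-valued, since its first conjunct has value 0 for all other $\eta$. Hence $G(\xi,\cdot)$ is two-valued.

By (1), two-valuedness is classically expressible. Transfinite induction along $\beta$ therefore shows that $G(\xi,\cdot)$ is two-valued for every $\xi\prec\beta$. The formula $\xi\prec\beta\wedge G(\xi,k)$ defines the required determinate set. ∎

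The next lemma is Cantini's boundedness argument, started from an arbitrary consistent sound set.

**Lemma 8.** *If $\mathrm{KF}_\alpha\vdash T\ulcorner A\urcorner\to T\ulcorner C\urcorner$, then there is $\beta<\alpha$ such that $A\in H$ implies $C\in H^\beta$ for every consistent sound $H\subseteq\mathbb N$.*

*Proof.* Use the one-sided sequent calculus for classical ω-logic. Formulas are in negation normal form, and closed terms are identified with their values. The axioms are the sequents containing one of the following:

- a true arithmetical literal;
- a pair $Tn,\ \neg Tn$;
- a pair $\neg T\ulcorner D\urcorner,\ \neg T\ulcorner\neg D\urcorner$.

Besides the logical rules, the ω-rule and cut, include the rules

$$\frac{\Sigma,\ \mathcal J(n,T)}{\Sigma,\ Tn}\qquad\qquad\frac{\Sigma,\ \neg\mathcal J(n,T)}{\Sigma,\ \neg Tn}.$$

The axioms of $\mathrm{KF}^-$ have derivations of finite height. Each instance of induction, or of transfinite induction along an ordinal below $\alpha$, has its usual derivation of height below $\alpha$. So the sequent $\neg T\ulcorner A\urcorner,T\ulcorner C\urcorner$ has a derivation of height below $\alpha$ with finite cut rank.

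The principal formulas of the added axioms and rules are literals. The standard cut-reduction procedure [16, 4] therefore removes all cuts on compound formulas, at the cost of finitely many exponentiations of the height. Since $\alpha$ is an ε-number, we obtain a derivation of height $\delta_0<\alpha$ with cuts only on literals. It does not depend on $H$.

Now fix $H$. Write $\Sigma[\xi,\eta]$ if some member of $\Sigma$ is true when each literal $\neg Tt$ is read as $t\notin H^\xi$ and each literal $Tt$ as $t\in H^\eta$. This property persists when $\xi$ decreases or $\eta$ increases.

*Claim.* If $\Sigma$ has a derivation of height at most $\delta$ with cuts only on literals, then $\Sigma[\xi,\xi+2^\delta]$ for every $\xi$.

We argue by induction on $\delta$. The axioms hold because the stages are increasing and consistent. The logical rules, the ω-rule and cuts on arithmetical literals follow from the induction hypothesis and persistence. In the remaining cases, let $\delta'<\delta$ bound the heights of the premises, and put $\eta=\xi+2^{\delta'}$.

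- *First $T$-rule.* Either $\Sigma[\xi,\eta]$, or $n\in J(H^\eta)=H^{\eta+1}$. This suffices because $\eta+1\le\xi+2^\delta$.
- *Second $T$-rule.* Either $\Sigma[\xi,\eta]$, or $n\notin J(H^\xi)$. In the latter case $n\notin H^\xi$, by soundness.
- *Cut on $Tn$.* The premise containing $Tn$ gives $\Sigma[\xi,\eta]$ or $n\in H^\eta$. The other premise, with the induction hypothesis applied at $\eta$, gives $\Sigma[\eta,\eta+2^{\delta'}]$ or $n\notin H^\eta$. So one of the two statements about $\Sigma$ holds. Since $\eta+2^{\delta'}\le\xi+2^\delta$, persistence gives the claim.

Apply the claim to our derivation with $\xi=0$, and take $\beta=2^{\delta_0}<\alpha$. ∎

**Proof of failure.** By Lemma 7 and Proposition 6(a), $A_\alpha\models_{ST}\neg B_\alpha$ over the models of $\mathrm{KF}_\alpha$. Suppose $C$ connects this inference over those models. By (1) and the completeness theorem, $\mathrm{KF}_\alpha$ proves

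$$T\ulcorner A_\alpha\urcorner\to T\ulcorner C\urcorner\qquad\text{and}\qquad T\ulcorner B_\alpha\urcorner\to T\ulcorner\neg C\urcorner.$$

Apply Lemma 8 to both implications and take the larger bound $\beta<\alpha$. Then $C$ connects $A_\alpha$ to $\neg B_\alpha$ within $\beta$ stages, contrary to Proposition 6(b). ∎

### 6.4 Success at Γ₀

**Lemma 9.** *$\mathrm{ATR}_0$ proves that every consistent sound set extends to a consistent fixed point.*

*Proof.* Call $Z$ *closed* if $J(Z)\subseteq Z$. We first show that there is a fixed point between any sound $H$ and any closed $Z\supseteq H$. By (F2), choose $Y$ with

$$Y=H\cup(J(Y)\cap Z).$$

Then $H\subseteq Y\subseteq Z$, so $H\subseteq J(H)\subseteq J(Y)\subseteq J(Z)\subseteq Z$. Hence $Y=J(Y)$.

For any $X$, let $X^*$ be the set of sentences with no opposite in $X$. Lemma 1(a), whose proof is arithmetical, gives $J(X^*)\subseteq J(X)^*$. If $X$ is sound, then $J(X)^*\subseteq X^*$, so $X^*$ is closed.

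Now let $H$ be consistent and sound. Then $H\subseteq H^*$, so there is a fixed point $X$ with $H\subseteq X\subseteq H^*$. The set $X\cap X^*$ is closed and consistent. It contains $H$, because $H\subseteq X$ and $H$ is compatible with $X$. A fixed point between $H$ and $X\cap X^*$ is as required. ∎

**Proof of success.** Suppose $\Gamma\models_{ST}\Delta$ over the models of $\mathrm{KF}_{\Gamma_0}$, and let $r=r(\Gamma,\Delta)$. Let $\mathrm{WF}(r)$ be the $\Pi^1_1$ sentence saying that there is no infinite path from $r$.

First, $\mathrm{ATR}_0$ proves $\mathrm{WF}(r)$. Otherwise some model $(M,\mathcal S)$ of $\mathrm{ATR}_0$ contains such a path. By Lemmas 2 and 9, $\mathcal S$ contains a consistent fixed point $Y\supseteq\Gamma\cup\neg\Delta$. Every set definable in $(M,Y)$ belongs to $\mathcal S$, by arithmetical comprehension. By (F3), $(M,\mathcal S)$ satisfies $\mathrm{WO}(\beta)$ for each $\beta<\Gamma_0$. So $(M,Y)$ is a model of $\mathrm{KF}_{\Gamma_0}$ and an ST-counterexample, contrary to assumption.

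By (F3), it follows that

$$\mathrm{ACA}_0+\{\mathrm{WO}(\beta):\beta<\Gamma_0\}\vdash\mathrm{WF}(r).$$

Now let $(M,X)$ be any model of $\mathrm{KF}_{\Gamma_0}$. Its classically definable sets, with parameters, form a model of the theory on the left. So there is no definable infinite path from $r$.

If $r$ were bad in $(M,X)$, Lemma 3 would let us define such a path by always choosing the least bad child. This recursion is legitimate because badness is classically definable, by (1), and $(M,X)$ satisfies full induction.

Hence $r$ is good in every model of $\mathrm{KF}_{\Gamma_0}$, and $I(r)$ connects $\Gamma$ to $\Delta$. This completes the proof of Theorem 2. ∎

## 7. Concluding remarks

**The sum law for axiomatic theories.** Theorem 2 concerns only the product law because incompleteness refutes the sum law for each theory considered there. If $G$ is an independent arithmetical sentence, then $G\Rightarrow G$ is TS-valid, but neither $G\models_{LP}\neg G$ nor $\neg G\models_{K_3}G$ holds.

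**Why Γ₀ appears.** To show that two sentences cannot both be true, $\mathrm{KF}_\alpha$ can use induction on determinate sets along any ordinal below $\varphi_\alpha(0)$. When it proves that one sentence is true if another is, the second must appear within fewer than $\alpha$ further stages of Kripke's construction. The product law asks for every argument of the first kind to be replaced by two of the second kind. Along the scale $\mathrm{KF}_\alpha$, this first becomes possible when $\varphi_\alpha(0)=\alpha$.

## References

1. J. Avigad, On the relationship between ATR₀ and $\widehat{\mathrm{ID}}_{<\omega}$, *J. Symbolic Logic* 61 (1996).
2. Q. Blomet, Split interpolation: refining Craig's theorem via three-valued logics, preprint (2025).
3. Q. Blomet and P. Égré, ST and TS as product and sum, arXiv (2024).
4. A. Cantini, Notes on formal theories of truth, *Z. Math. Logik Grundlagen Math.* 35 (1989).
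5. P. Cobreros, P. Égré, D. Ripley and R. van Rooij, Reaching transparent truth, *Mind* 122 (2013).
6. S. Feferman, Systems of predicative analysis, *J. Symbolic Logic* 29 (1964).
7. S. Feferman, Reflecting on incompleteness, *J. Symbolic Logic* 56 (1991).
8. H. Friedman, K. McAloon and S. Simpson, A finite combinatorial principle which is equivalent to the 1-consistency of predicative analysis, in *Patras Logic Symposion* (1982).
9. S. Kripke, Outline of a theory of truth, *J. Philosophy* 72 (1975).
10. E. Lopez-Escobar, An interpolation theorem for denumerably long formulas, *Fund. Math.* 57 (1965).
11. R. Lyndon, An interpolation theorem in the predicate calculus, *Pacific J. Math.* 9 (1959).
12. A. Marcone and A. Montalbán, The Veblen functions for computability theorists, *J. Symbolic Logic* 76 (2011).
13. P. Milne, A non-classical refinement of the interpolation property for classical propositional logic, *Logique et Analyse* (2016); A refinement of the Craig–Lyndon interpolation theorem for classical first-order logic (with identity), *Logique et Analyse* (2017).
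14. A. Přenosil, Cut elimination, identity elimination, and interpolation in super-Belnap logics, *Studia Logica* 105 (2017).
15. D. Ripley, Conservatively extending classical logic with transparent truth, *Rev. Symbolic Logic* 5 (2012).
16. K. Schütte, *Proof Theory*, Springer (1977).
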